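\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\bb}{\mathbb}
\newcommand{\bs}{\backslash}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ca}{\mathrm{Cap}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Extremal polynomials beyond the Szeg\H{o} class]{Asymptotics of weighted Chebyshev and orthogonal polynomials beyond the Szeg\H{o} class}
\author{Claude}
\date{Autonomous unpublished manuscript}

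\begin{abstract}
We prove Szeg\H{o}--Widom asymptotics for weighted Chebyshev, orthogonal, and $L^p$ extremal polynomials, $1<p\le\infty$, on finite gap sets for a general class of weights that violate the Szeg\H{o} condition. The class contains $v=e^{-1/h}$ for every H\"older continuous $h\ge0$ with integrable logarithm, so that integrability of $\log(1/v)$ is replaced by that of $\log\log(1/v)$. The weight may vanish exponentially, to any order, on a Cantor set. On an interval, the Chebyshev norms are asymptotic to twice the Szeg\H{o} lower bound maximized over subsets. We obtain the same asymptotics for varying weights $e^{-nQ}$ with any finite number of bands, assuming only that the equilibrium density is in $L^s$ for some $s>1$ and has integrable logarithm. We show that all three integrability conditions are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\bb R$ be a finite gap set, that is, a finite union of disjoint non-degenerate compact intervals, and let $\Om_K=\overline{\bb C}\bs K$. For a non-polar compact set $E\subset\bb R$ we write $\ca(E)$, $\mu_E$, and $g_E$ for its capacity, equilibrium measure, and Green function with pole at infinity. For a weight $v\ge0$ put
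\begin{equation}
S(E,v)=\exp\biggl[\int\log v\,d\mu_E\biggr],\qquad t_n(K,v)=\min_P\sup_K|vP|,
\end{equation}
where $P$ runs over the monic polynomials of degree $n$. The \emph{Szeg\H{o} class} consists of the weights with $S(K,v)>0$.

When $K$ is an interval, Bernstein \cite{Ber31} proved that
\begin{equation}\label{Bern}
\lim_{n\to\infty}\frac{t_n(K,v)}{\ca(K)^n}=2S(K,v)
\end{equation}
for Riemann integrable weights with finitely many zeros of power type. This is the sup-norm counterpart of Szeg\H{o}'s theorem. The finite gap theory is due to Widom \cite{Wid69}, see also \cite{CSZ17}. Alpan and Zinchenko \cite{AZ24} extended \eqref{Bern} to finitely many zeros of any type and to some weights with infinitely many zeros. Their theorem gives the size of $t_n$ for $v(x)=\exp(-|x|^{-\alpha})$ when $\alpha<1$. For $\alpha\ge1$ we have $S(K,v)=0$, and it says only that $t_n=o(\ca(K)^n)$. The same is true of the later Szeg\H{o}-type theorems in \cite{CSZ25,AZ26}.

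\smallskip

Much less is known outside the Szeg\H{o} class. M\'at\'e, Nevai, and Totik \cite{MNT87} compared the orthogonal polynomials of two such weights, and Borichev, Kononova, and Sodin \cite{BKS20} estimated the logarithms of the $L^2$ norms for weights with deep zeros. Strong asymptotics were obtained by Levin and Lubinsky \cite{LL01} when $-\log v$ is convex and sufficiently regular, and by Denisov and Kupin \cite{DK06} for orthogonal polynomials when $\log v$ is integrable against a non-negative polynomial. In these two results the Szeg\H{o} condition fails only at finitely many points.

There is a natural candidate for the asymptotics. The bound $t_n(E,v)\ge\ca(E)^nS(E,v)$ (see \cite{NSZ21}) applies to every subset $E$ of $K$, so
\begin{equation}\label{Cn}
t_n(K,v)\ge C_n(v):=\sup_{E\subset K}\ca(E)^nS(E,v).
\end{equation}
The right side is the Mhaskar--Saff functional \cite{MS85}. The usefulness of the associated equilibrium problem for smooth weights with finitely many exponential zeros is pointed out by Rakhmanov \cite[Section~7]{Rak12}. Our main result shows that, on an interval,
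\begin{equation}\label{main}
\lim_{n\to\infty}\frac{t_n(K,v)}{C_n(v)}=2
\quad\text{if $v=e^{-1/h}$, $h\ge0$ is H\"older continuous, and $S(K,h)>0$.}
\end{equation}
Thus only $\log\log(1/v)$ has to be integrable. One may take $v=\exp(-\dist(x,Z)^{-\alpha})$, where $Z$ is the middle thirds Cantor set and $\alpha>0$ is arbitrary. On $K=[-1,1]$ one finds, for example,
\begin{equation}\label{examples}
2^nt_n(K,e^{-1/|x|})\sim2(8\pi en)^{-1/\pi},\qquad
2^nt_n(K,e^{-1/x^2})\sim2\exp\bigl(-\tfrac32n^{1/3}\bigr).
\end{equation}
The full statement is Theorem~\ref{Fixed-Thm}. It covers all finite gap sets and all $L^p$ norms with $1<p\le\infty$, allows an additional rough factor and a singular part, and describes the polynomials as well as their norms. To our knowledge it is new also for orthogonal polynomials on an interval.

\smallskip

The same method applies to varying weights $e^{-nQ}$. Here Totik \cite[Theorem~14.4]{Tot94} proved strong asymptotics on one interval under two-sided power bounds on the equilibrium density, and Denisov and Yattselev \cite{DY26} extended his theorem to singular parts and moving supports. For several intervals, asymptotics of orthogonal polynomials are known for real analytic $Q$ \cite{DKMVZ99}. McLaughlin and Miller \cite{MM08} replaced analyticity by two Lipschitz derivatives and non-degeneracy conditions on the equilibrium measure. In Theorem~\ref{Field-Thm}, we prove Szeg\H{o}--Widom asymptotics for all $1<p\le\infty$ when the equilibrium problem has a finite gap contact set $K$ and its density $\rho$ obeys
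\begin{equation}\label{rho-cond}
\rho\in L^s(K,dx)\ \text{ for some }s>1,\qquad S(K,\rho)>0.
\end{equation}
The density need not be continuous anywhere. In Theorem~\ref{Sharp-Thm}, we show that none of the three integrability conditions in \eqref{main} and \eqref{rho-cond} can be relaxed.

\smallskip

The usual approach to such results is to construct nearly extremal polynomials. We construct only crude trial polynomials, from the classical discretization of a measure by its quantiles (see \cite{Tot94}). By duality they bound the extremal polynomials from below. The exact constant then comes from a rigidity lemma, which forces the local limits at scale $1/n$ to be cosines. The study of local limits as entire functions of exponential type follows Lubinsky \cite{Lub08}, who also found cosine limits for unweighted Chebyshev polynomials \cite{Lub}. The appearance of reflectionless limits is modeled on Remling's theorem \cite{Rem11}, and the limit is identified by Widom's duality argument \cite{Wid69}.

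Section~2 contains the lower bounds and Section~3 the local limits. In Section~4 we prove a general asymptotic theorem, and in Section~5 we deduce the two main results. Section~6 is devoted to sharpness.

\section{Lower Bounds for Extremal Polynomials}

Fix a finite gap set $K$, a compact interval $I\supset K$, and $1<p\le\infty$. If $p<\infty$, let $d\mu=w^pd\mu_K+d\mu_s$ be a finite positive measure on $I$ with $\mu_s\perp\mu_K$, and put $\|f\|=\|f\|_{L^p(\mu)}$. If $p=\infty$, let $w:I\to[0,\infty)$ be upper semi-continuous, and put $\|f\|=\sup_I|wf|$. We always assume $S(K,w)>0$. Let $\kappa_p$ be the norm of $2\cos\theta$ in $L^p([0,\pi],d\theta/\pi)$, so $\kappa_2=\sqrt2$ and $\kappa_\infty=2$. A prime on a measure denotes its Lebesgue density. The index $n$ is taken large, and $C,c$ are positive constants independent of $n$.

Let $q_n:I\to(-\infty,\infty]$ be such that $e^{-q_n}$ is continuous and not identically zero on some finite gap set and vanishes elsewhere. There are a unique positive measure $\sigma_n$ of mass $n$ on $I$ and a constant $C_n>0$ for which
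\begin{equation}\label{Un}
U_n(z)=\int\log|z-t|\,d\sigma_n(t)-\log C_n
\end{equation}
is continuous on $\bb C$, $U_n\le q_n$ on $I$, and $U_n=q_n$ on $\supp(\sigma_n)$. Moreover, $C_n=\max_{E\subset I}\ca(E)^nS(E,e^{-q_n})$. See \cite[Theorems~I.1.3, I.3.3, I.5.1, IV.1.5]{ST97}. By the maximum principle, a subharmonic function $u$ with $u\le n\log|z|+O(1)$ at infinity satisfies
\begin{equation}\label{BW}
u\le q_n\text{ on }I\quad\Longrightarrow\quad u\le U_n\text{ on }\bb C.
\end{equation}

Let $T_n$ minimize $\|e^{-q_n}P\|$ over monic $P$ of degree $n$ and let $t_n$ be the minimum. We define
\begin{equation}
W_n=\frac{t_n}{C_n},\qquad P_n=\frac{T_n}{t_n},\qquad F_n=P_ne^{-U_n},
\end{equation}
so that $|F_n(\infty)|=1/W_n$. We call $W_n$ the \emph{Widom factor}. In Sections~2--4 we make the following assumptions, which are verified in Section~5. Uniform integrability always refers to $\mu_K$.

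\begin{enumerate}[(H1)]
\item $\supp(\sigma_n)\subset K$, and $q_n-U_n\to\infty$ uniformly on compact subsets of $I\bs K$.
\item For a.e.\ $x\in K$ there are $b\in\bb R$ and $\tau_0(x)>0$ such that
\begin{align*}
&U_n(x+u/n)-U_n(x)\to bu&&\text{locally uniformly in }u\in\bb R,\\
&(q_n-U_n)(x+u/n)\to0&&\text{locally in measure in }u\in\bb R,\\
&\liminf_{n\to\infty}\,[U_n(x+iy/n)-U_n(x)]\ge\tau_0(x)y&&\text{for all }y>0.
\end{align*}
\item There are $k\in\bb N$ and measurable $\La_n:K\to[2,\infty]$, with $\{\log\La_n\}$ uniformly integrable, such that whenever $\La=\La_n(x)$ is finite,
\begin{align}
&\sigma_n([x-\La/n,x+\La/n])\ge k+4,\label{H3a}\\
&U_n\Bigl(t+\frac{i}{n\La(1+n|t-x|)^k}\Bigr)\le q_n(t)+\log\La,\quad t\in I.\label{H3b}
\end{align}
\item $\{\log^+|F_n|\}$ is uniformly integrable.
\end{enumerate}

We first recall the dual description of $P_n$. There is a real measure $\la_n$ on $I$ which annihilates the polynomials of degree less than $n$ and for which $\nu_n=P_n\la_n$ is a probability measure. For $p<\infty$ it is $d\la_n=|P_n|^{p-2}P_ne^{-pq_n}d\mu$. For $p=\infty$ it is $t_n$ times the divided difference at $n+1$ alternation points (see \cite[Theorem~2.1]{CSZ25}), so $w|P_n|e^{-q_n}=1$ on its support. It follows that the zeros of $P_n$ are simple and lie in $I$. The measures $m_n=e^{q_n}|\la_n|$ are given by
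\begin{equation}\label{mn}
dm_n=|P_ne^{-q_n}|^{p-1}d\mu\ \ (p<\infty),\qquad dm_n=w\,d\nu_n\ \ (p=\infty),
\end{equation}
and have bounded mass. Put $G_n(z)=\int(t-z)^{-1}d\nu_n(t)$. If $\deg R\le n$, then $\la_n$ annihilates $(R(t)-R(z))/(t-z)$. Using this for $R$ and for $P_n$ we get
\begin{equation}\label{dual}
\frac{R(z)}{P_n(z)}\,G_n(z)=\int\frac{R(t)\,d\la_n(t)}{t-z},\qquad\deg R\le n.
\end{equation}

Next we discretize $\sigma_n$. Let $N(t)=\sigma_n((-\infty,t])$, and let $\Pi_n$ be the polynomial with leading coefficient $1/C_n$ and zero counting function $\lfloor N(t)\rfloor$. Integration by parts gives
\begin{equation}\label{Hn}
|\Pi_n|e^{-U_n}=|H_n|,\qquad H_n(z)=\exp\int_I\frac{N(t)-\lfloor N(t)\rfloor}{t-z}\,dt.
\end{equation}
The function $H_n$ maps the upper half-plane to itself, so by the Schwarz--Pick lemma
\begin{equation}\label{Pick}
|H_n(z)|\le|H_n(z_0)|\,\frac{|z-\bar z_0|^2}{\Im z\;\Im z_0}.
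\end{equation}

Let $\Delta(x)=\{z:|\Re z-x|\le\Im z,\ 0<\Im z\le1\}$ and
\begin{multline}\label{Theta}
\Theta_n(x)=\La_n(x)+\int\frac{n\,dm_n(t)}{(1+n|t-x|)^2}\\
+\sup_{\Delta(x)}\Bigl(|G_n|+\frac1{|G_n|}+|H_n|+\frac1{|H_n|}+\Bigl|\frac{P_n'}{nP_n}\Bigr|\Bigr).
\end{multline}
Each of the five functions in the supremum is the Cauchy transform of a measure of bounded mass, up to a linear function with bounded coefficients. The weak type inequality for non-tangential maximal functions \cite[Chapter~III]{Gar07} shows that $\Theta_n-\La_n$ is bounded in weak $L^1(K,dx)$. Hence its $\log^+$ is bounded in $L^4(K,dx)$. Since $\mu_K'\in L^{3/2}$, bounded subsets of $L^4(K,dx)$ are uniformly integrable. Thus $\{\log\Theta_n\}$ is uniformly integrable.

\begin{theorem}\label{LB-Thm}
For $x\in K$ and $1\le y\le n$,
\begin{equation}\label{LB}
|F_n(x+iy/n)|\ge(\Theta_n(x)y)^{-C}.
\end{equation}
Moreover, $\{\log|F_n|\}$ is uniformly integrable.
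\end{theorem}

\begin{proof}
Fix $x$ with $\Theta=\Theta_n(x)<\infty$ and put $\La=\La_n(x)$. By \eqref{H3a}, $\Pi_n$ has zeros $y_1,\dots,y_{k+4}$ within $\La/n$ of $x$. Let $Z(z)=\prod_jn(z-y_j)$ and $R=\Pi_n/Z$.

For $t\in I$ put $D=1+n|t-x|$ and $z=t+i/(n\La D^k)$. By \eqref{Pick} with $z_0=x+i/n$, we have $|H_n(z)|\le4\Theta\La D^{k+2}$. If $D\ge4\La$, then $n|z-y_j|\ge D/2$. Otherwise $n|z-y_j|\ge\La^{-1}(4\La)^{-k}$. In both cases $|Z(z)|\ge\La^{-C}D^{k+4}$. As $R$ has only real zeros, \eqref{Hn} and \eqref{H3b} give
\begin{equation}
|R(t)|\le|R(z)|\le\Theta^CD^{-2}e^{q_n(t)}.
\end{equation}
By \eqref{Theta}, the measure $R\la_n$ has total variation at most $\Theta^C/n$. So \eqref{dual} and \eqref{Hn} yield a measure $\eta_x$ of total variation at most $1/n$ such that
\begin{equation}\label{key}
\frac{|H_n(z)G_n(z)|}{|F_n(z)|}\le\Theta^C(1+n|z-x|)^{k+4}\biggl|\int\frac{d\eta_x(t)}{t-z}\biggr|,\qquad\Im z>0.
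\end{equation}
Taking $z=x+iy/n$ proves \eqref{LB}.

Now divide $K$ into intervals $J$ with $1/n\le|J|\le2/n$, and choose $x_J\in J$ with $\Theta_n(x_J)\le2\inf_J\Theta_n$. On $J$, let $Y_n$ be the boundary value of the Cauchy transform of $\eta_{x_J}$. Then \eqref{key} gives
\begin{equation}
\log(1/|F_n|)\le C\log\Theta_n+\log^+|Y_n|\quad\text{a.e.\ on }K.
\end{equation}
By the weak type inequality, $\int_J(\log^+|Y_n|)^4dx\le C/n$. Summing over $J$ shows that $\log^+|Y_n|$ is bounded in $L^4(K,dx)$. Together with (H4), this proves the second assertion.
\end{proof}

\section{Local Limits}

We begin with the rigidity lemma. Let $\mathcal S_\tau$ be the set of entire functions of exponential type less than $\tau$ that decay faster than any power on $\bb R$. For the facts on entire functions used here see \cite{Lev96}.

\begin{lemma}\label{Rigid}
Let $f$ be a real entire function of exponential type $\tau>0$ with $f(i)\ne0$. Let $\la\neq0$ be a real measure on $\bb R$ with $|\la|([-R,R])=O(R)$ which annihilates $\mathcal S_\tau$. Suppose that either
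\begin{enumerate}[\quad$(a)$]
\item $1<p<\infty$, $d\la=|f|^{p-2}f\,du$, and $\int_{-R}^R|f|^pdu=O(R)$, or
\item $|f|\le1$ on $\bb R$ and $f\la=|\la|$.
\end{enumerate}
Then $f(\ze)=A\cos(\tau\ze+\alpha)$ with $A>0$ and $\alpha\in\bb R$. In case $(b)$, $A=1$.
\end{lemma}

\begin{proof}
Since $\tau>0$, there is $g(\ze)=A\cos(\tau\ze+\alpha)$ with $g(i)=f(i)$ and $A>0$. The function $\varphi=(f-g)/(1+\ze^2)$ is entire and of type at most $\tau$. It is integrable, hence bounded, on $\bb R$. In case (a) put $d\la_g=|g|^{p-2}g\,du$. In case (b) put $\la_g=\sum_j\eps_j\delta_{u_j}$, where $u_j$ are the extremal points of $g$ and $\eps_j=g(u_j)/A$. The measure $\la_g$ has period $2\pi/\tau$ and mean zero, so it annihilates $\mathcal S_\tau$.

Fix $\psi\in\mathcal S_\tau$ with $\psi(0)=1$. Then $\varphi(\theta\ze)\psi((1-\theta)\ze)\in\mathcal S_\tau$ for $\frac12\le\theta<1$. By H\"older's inequality, the integral of its modulus over $R\le|u|\le2R$ against $|\la|+|\la_g|$ is $O(1/R)$, uniformly in $\theta$. Letting $\theta\to1$ we obtain
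\begin{equation}\label{two-rel}
\int\frac{f-g}{1+u^2}\,d\la=\int\frac{f-g}{1+u^2}\,d\la_g=0.
\end{equation}

In case (a), subtract these relations. As $(f-g)(|f|^{p-2}f-|g|^{p-2}g)>0$ wherever $f\ne g$, we get $f=g$.

In case (b), the first relation gives $A\ge1$. The second reads $\sum_j(A-\eps_jf(u_j))/(1+u_j^2)=0$. Hence $A=1$ and $f(u_j)=\eps_j$ for all $j$. Since $|f|\le1$, each $u_j$ is a multiple zero of $f-g$. These zeros have density at least $2\tau/\pi$, while $f-g$ is bounded on $\bb R$ and of type at most $\tau$. By Jensen's formula, $f=g$.
\end{proof}

Call an interior point $x$ of $K$ \emph{typical} if (H2) holds at $x$ and, in addition, $x$ is a Lebesgue point of $\mu$ with $0<\mu'(x)<\infty$ when $p<\infty$, or $w$ is positive and approximately continuous at $x$ when $p=\infty$. Almost every $x\in K$ is typical. For such $x$ let
\begin{equation}
f_n(\ze)=P_n(x+\ze/n)e^{-U_n(x)-b\ze},\qquad\Gamma_n(\ze)=G_n(x+\ze/n).
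\end{equation}

\begin{theorem}\label{Local-Thm}
Let $x$ be typical. Every sequence of indices along which $\Theta_n(x)$ is bounded has a subsequence along which
\begin{equation}
f_n(\ze)\to2a\cos(\tau\ze+\alpha)\ \text{ on }\bb C,\qquad\Gamma_n\to\Gamma\ \text{ on }\bb C\bs\bb R,
\end{equation}
locally uniformly, where $a>0$ and $\tau\ge\tau_0(x)$. There is $\gamma>0$ with
\begin{equation}\label{Gamma}
|\log\Gamma(iy)-\log(i\gamma)|\le1/(\tau y),\qquad\tau y\ge1.
\end{equation}
If $p<\infty$, then $\gamma=\pi\mu'(x)(\kappa_pa)^p$. If $p=\infty$, then $2aw(x)=1$.
\end{theorem}

\begin{proof}
Let $\Theta_n(x)\le M$. We pass to subsequences freely.

\textbf{Step 1}: Compactness. We have $|f_n'/f_n|\le M+|b|$ in the cone $|\Re\ze|\le\Im\ze\le n$, and $|f_n|$ increases with $|\Im\ze|$. Hence $f_n(0)\ne0$ and $|f_n(\ze)|\le|f_n(0)|e^{C|\ze|}$ for $|\ze|\le n$. Thus $f_n/f_n(0)$ converges to a non-zero function of exponential type with only real zeros.

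The function $\Gamma_n$ is the Cauchy transform of $\hat\nu_n=n\nu_n(x+\cdot/n)$. It converges to some $\Gamma$ with $1/M\le|\Gamma(iy)|\le M$ for $y>0$. The measures $\hat\nu_n$ converge vaguely to the measure $\hat\nu$ in the Herglotz representation of $\Gamma$, and $\hat\nu([-R,R])\le2MR$.

If $p<\infty$, then $\hat\nu_n=|f_n|^p\hat\mu_n$, where $\hat\mu_n\to\mu'(x)du$ in total variation on compact sets. This follows from (H2), $q_n\ge U_n$, and the choice of $x$. If $p=\infty$, then $|f_n|\hat w_n\le1$ with equality on $\supp(\hat\nu_n)$, where $\hat w_n\to w(x)$ locally in measure and $\hat w_n\le w(x)+o(1)$ locally uniformly. In both cases $f_n(0)$ is bounded, so $f_n\to f$. By \eqref{LB} and (H2),
\begin{equation}
|f(iy)|\ge(My)^{-C}e^{\tau_0(x)y},\qquad y\ge1.
\end{equation}
Hence $f\not\equiv0$ and $f$ has type $\tau\ge\tau_0(x)$.

For $p<\infty$ we get $d\hat\nu=\mu'(x)|f|^pdu$. For $p=\infty$ we get $w(x)|f|\le1$ on $\bb R$ with equality on $\supp(\hat\nu)$. In both cases $\hat\la_n=\hat\nu_n/f_n$ converges vaguely, with locally bounded variation, to $\hat\la=\hat\nu/f$, and $|\hat\la|([-R,R])=O(R)$. Also $f$ is a real function of the Cartwright class with real zeros, so
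\begin{equation}\label{Cart}
\log|f(re^{i\theta})|=\tau r|\sin\theta|+o(r),\qquad\sin\theta\ne0.
\end{equation}

\textbf{Step 2}: The measure $\hat\la$ is non-zero and annihilates $\mathcal S_\tau$. By \eqref{dual} applied to the constant polynomial,
\[
\frac{\Gamma_n(\ze)}{f_n(\ze)}=\int\frac{e^{b(\ze-u)}}{u-\ze}\,d\hat\la_n(u).
\]
Let $\psi$ be continuous, compactly supported, and equal to $1$ on $[-R,R]$. Then $a_n=\Gamma_n/f_n-\int(u-\ze)^{-1}\psi\,d\hat\la_n$ is analytic in $|\ze|<R$. On a circle $|\ze|=r<R$ with $f(\pm r)\ne0$ we have $|a_n|\le C/|\Im\ze|$. So $(\ze^2-r^2)a_n$ is bounded in $|\ze|\le r$, and $\lim a_n$ is analytic in $|\ze|<R$. It follows that for $\varphi\in\mathcal S_\tau$ the function
\begin{equation}
X(\ze)=\frac{\varphi(\ze)\Gamma(\ze)}{f(\ze)}-\int\frac{\varphi(u)\,d\hat\la(u)}{u-\ze}
\end{equation}
is entire. Since $|fX|\le Ce^{C|\ze|}/|\Im\ze|$, the function $fX$ is of exponential type, and by Lindel\"of's theorem so is $X$. By \eqref{Cart}, $\varphi\Gamma/f$ decays exponentially on every non-real ray. Thus $X\to0$ on these rays, and $X\equiv0$ by the Phragm\'en--Lindel\"of principle. In particular $\hat\la\ne0$. Multiplying by $\ze=iy$ and letting $y\to\infty$ gives $\int\varphi\,d\hat\la=0$.

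\textbf{Step 3}: Identification. Lemma~\ref{Rigid}, applied to constant multiples of $f$ and $\hat\la$, shows that $f=2a\cos(\tau\ze+\alpha)$, with $2aw(x)=1$ if $p=\infty$. Let $u_0$ be a zero of $f$. As $\hat\la$ has no atom at $u_0$, Step~2 shows that $\Gamma(u_0+iy)\to0$ as $y\to0$.

If $p=\infty$, then $\Gamma$ is a meromorphic Herglotz function with poles among the extremal points of $f$. Its zeros and poles interlace, so $\Gamma=-\gamma\cot(\tau\ze+\alpha)$ with $\gamma>0$. Hence, for every $p$, the measure $\hat\nu$ has period $\pi/\tau$ and is even about $u_0$. Let $\gamma/\pi$ be its mean density, which for $p<\infty$ is $\mu'(x)(\kappa_pa)^p$. Since $\Gamma(iy)$ is bounded,
\[
\Gamma(\ze)=\beta+i\gamma\Bigl(1+2\sum_{j\ge1}c_je^{2ij\tau(\ze-u_0)}\Bigr),\qquad\beta\in\bb R,\quad-1\le c_j\le1.
\]
As $\Re\Gamma(u_0+iy)=\beta$, we have $\beta=0$, and \eqref{Gamma} follows.
\end{proof}

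\section{Szeg\H{o}--Widom Asymptotics}

Let $\omega_z$ and $g(z,\cdot)$ be the harmonic measure and the Green function of $\Om_K$, and let $z_j$ be the zeros of $P_n$ outside $K$. By (H1),
\begin{equation}\label{PJ}
\log|F_n(z)|=\int\log|F_n|\,d\omega_z-\sum_jg(z,z_j),\qquad z\in\Om_K.
\end{equation}
By (H4), $F_n$ is locally bounded in $\Om_K$, uniformly in $n$. Then (H1) and \eqref{mn} imply
\begin{equation}\label{off}
\nu_n(L)+m_n(L)\to0\quad\text{for every compact }L\subset\bb R\bs K.
\end{equation}
In the next two lemmas we find the limits of the two terms in \eqref{PJ}. We work along a sequence on which $\nu_n$ converges weakly to a measure $\nu$, necessarily supported on $K$, and we denote its Cauchy transform by $G$.

\begin{lemma}\label{Bdry}
Let $e_l$ be the endpoints of the intervals of $K$. There is one point $x_j$ in the closure of each bounded gap such that
\begin{equation}\label{G}
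G(z)=-\prod_j(z-x_j)\prod_l(z-e_l)^{-1/2}.
\end{equation}
Moreover, $\log|F_n|\to\log A$ weakly in $L^1(\mu_K)$, where
\begin{equation}\label{A}
A=\frac1{\kappa_pw}\Bigl(\frac{d\nu}{d\mu_K}\Bigr)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, convergence of a quantity depending on $n$ and $y$ means that $\lim_{y\to\infty}\limsup_{n\to\infty}$ of the error is zero. The measure of $\{\Theta_n>M\}$ tends to zero as $M\to\infty$, uniformly in $n$. By Fatou's lemma, uniformly bounded functions $Z_{n,y}\ge0$ therefore tend to zero in $L^1(K,dx)$ provided that
\begin{equation}\label{princ}
\limsup_{n\to\infty}Z_{n,y}(x)\mathbf1_{\{\Theta_n(x)\le M\}}\le\frac C{\tau_0(x)y}
\end{equation}
for all typical $x$, all $M$, and $y\ge1/\tau_0(x)$.

Write the exponential Herglotz representation
\[
G_n(z)=\frac1{\max I-z}\exp\int_I\frac{\xi_n(t)\,dt}{t-z},\qquad0\le\xi_n\le1,
\]
and define $\xi$ in the same way for $G$. Let $\xi_{n,y}$ be the Poisson integral of $\xi_n$ at height $y/n$. For fixed $y$ it converges weakly to $\xi$. By \eqref{Gamma}, condition \eqref{princ} holds for $|\arg G_n(x+iy/n)-\pi/2|$. Thus $\xi_{n,y}\to\frac12$ in $L^2(K,dx)$, and $\xi=\frac12$ on $K$. On the gaps $G$ is real and increasing, which gives \eqref{G}.

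Off $K$ we have $\xi\in\{0,1\}$, so there weak convergence implies strong convergence. Hence $\xi_{n,y}\to\xi$ in $L^2(\bb R)$. As the Hilbert transform is bounded on $L^2$,
\begin{equation}\label{Rny}
R_{n,y}(x):=|\log G_n(x+iy/n)-\log(i\pi\nu'(x))|\to0\quad\text{in }L^2(K,dx).
\end{equation}

Let $\phi(s)=\max\{-L,\min\{s,L\}\}$ and
\[
\bar\phi(s)=\frac1\pi\int_0^\pi\phi(s+\log|2\cos\theta|)\,d\theta,\qquad
X_{n,y}(x)=\frac1{2y}\int_{-y}^y\phi(\log|F_n(x+u/n)|)\,du.
\]
Along a subsequence as in Theorem~\ref{Local-Thm}, $F_n(x+u/n)\to2a\cos(\tau u+\alpha)$ by (H2). So $X_{n,y}(x)$ tends to $\bar\phi(\log a)+O(L/(\tau y))$. The same theorem gives $|\log a-\log A(x)|\le\lim_nR_{n,y}(x)+1/(\tau y)$. Thus \eqref{princ} holds for $(|X_{n,y}-\bar\phi(\log A)|-R_{n,y})^+$, and by \eqref{Rny}, $X_{n,y}\to\bar\phi(\log A)$ in $L^1(K,dx)$.

For fixed $y$, $X_{n,y}-\phi(\log|F_n|)\to0$ weak-$*$ in $L^\infty$, by continuity of translations in $L^1$. Hence $\phi(\log|F_n|)\to\bar\phi(\log A)$ weak-$*$ on $K$. The uniform integrability in Theorem~\ref{LB-Thm} allows us to let $L\to\infty$. Since $\log|2\cos\theta|$ has mean zero, the lemma follows.
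\end{proof}

\begin{lemma}\label{Zeros}
Along a subsequence, $\sum_jg(z,z_j)\to\sum_{x\in\mathcal Z}g(z,x)$ for $z\in\Om_K\bs\mathcal Z$, where $\mathcal Z$ is a subset of the points $x_j$ in \eqref{G} that lie outside $K$.
\end{lemma}

\begin{proof}
Let $d(t)=\dist(t,K)$ and $L_n(t)=\int\log^+|F_n|\,d\omega_t$. Comparison with a disk gives $e^{-g(t,z)}\le|t-z|/d(t)$.

Suppose zeros $z_1$ of $P_n$ converge to $z_*\notin K$. By \eqref{PJ}, $F_n(t)/(t-z_1)$ is bounded near $z_*$. So by \eqref{off}, a neighborhood of $z_*$ contributes $o(1)$ to the relation $\int P_n(t)(t-z_1)^{-1}d\la_n=0$. Hence $G(z_*)=0$.

Now let $z_1<z_2$ be zeros in the same component of $\bb R\bs K$. The function $1/((t-z_1)(t-z_2))$ has integral zero with respect to $\nu_n$, has modulus at least $|I|^{-2}$, and is negative exactly between $z_1$ and $z_2$. Since $\nu_n\le|F_n|m_n$, \eqref{PJ} gives
\begin{equation}\label{two-zeros}
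\frac1{2|I|^2}\le m_n([z_1,z_2])\max_{z_1\le t\le z_2}d(t)^{-2}\exp\Bigl[L_n(t)-\sum_{j\ne1,2}g(t,z_j)\Bigr].
\end{equation}
By \eqref{off}, a compact interval in $\bb R\bs K$ thus contains at most one zero for large $n$.

It remains to treat zeros near an endpoint $e$ of $K$, say in $(e,e+\delta)$. Using the local coordinate $\sqrt{z-e}$, we have
\[
\omega_t\le Cd(t)^{-1/2}\mu_K,\qquad g(t,z)\ge c\sqrt{d(z)/d(t)},\qquad e<z<t<e+\delta.
\]
By (H4), $L_n(t)\le\eps d(t)^{-1/2}+C_\eps$ for every $\eps>0$. Apply \eqref{two-zeros} to the two largest zeros in $(e,e+\delta)$, if there are two. Taking logarithms at the maximizing $t$ and multiplying by $\sqrt{d(t)}$, we get
\[
\sum_{e<z_j<e+\delta}\sqrt{d(z_j)}\le C\eps+C\sqrt\delta\,\bigl(C_\eps+\log(1/\delta)\bigr).
\]
Since $g(z,z_j)\le C\sqrt{d(z_j)}$ for fixed $z$, the contribution of these zeros tends to zero with $\delta$, uniformly in $n$.
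\end{proof}

To state the result, let
\begin{equation}
B_n(z)=\exp\Bigl[-\int\log(z-t)\,d\sigma_n(t)\Bigr].
\end{equation}
This is a multivalued function on $\Om_K$. Its character $\chi_n$ takes the value $e^{-2\pi i\sigma_n(K_j)}$ on a loop around the component $K_j$ of $K$. For a character $\chi$, Widom's extremal problem is
\begin{equation}\label{Widom}
\mathfrak m_p(w,\chi)=\inf_\Psi\Bigl(\oint|w\Psi|^pd\mu_K\Bigr)^{1/p}.
\end{equation}
Here $\Psi$ runs over the functions of the Smirnov class on $\Om_K$ with character $\chi$ and $\Psi(\infty)=1$, and $\oint$ averages over the two sides of $K$. For $p=\infty$ we take the essential supremum. If $K$ is an interval, then $\mathfrak m_p=S(K,w)$ and the minimizer is the outer function of modulus $S(K,w)/w$.

\begin{theorem}\label{General-Thm}
Assume {\rm(H1)--(H4)}. Along every sequence on which $\chi_n$ converges to some $\chi$,
\begin{equation}\label{SW}
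W_n\to\kappa_p\,\mathfrak m_p(w,\chi),\qquad T_nB_n\to\Phi_\chi
\end{equation}
locally uniformly on the universal cover of $\Om_K$, where $\Phi_\chi$ is the unique minimizer in \eqref{Widom}.
\end{theorem}

\begin{proof}
It suffices to find, in any subsequence, a further one on which \eqref{SW} holds. By \eqref{PJ} and the two lemmas, we may assume that
\[
|F_n(z)|\to\exp\Bigl[\int\log A\,d\omega_z-\sum_{x\in\mathcal Z}g(z,x)\Bigr].
\]
At $z=\infty$ this shows $W_n\to W\in(0,\infty)$. Since $|T_nB_n|=W_n|F_n|$, we may also assume $T_nB_n\to\Phi$. The limit has character $\chi$ and $\Phi(\infty)=1$. It is an outer function of boundary modulus $WA$ times the Blaschke factors at the points of $\mathcal Z$.

Let $\Psi$ be a trial function in \eqref{Widom} of finite norm. By \eqref{A},
\begin{equation}\label{norms}
\Bigl(\oint|\Psi/\Phi|^pd\nu\Bigr)^{1/p}=\frac{\kappa_p}W\Bigl(\oint|w\Psi|^pd\mu_K\Bigr)^{1/p}.
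\end{equation}
The function $G\Psi/\Phi$ is single-valued, and it is analytic because $G$ vanishes on $\mathcal Z$. By \eqref{G}, the differential $G\,dz$ is analytic in the coordinates $\sqrt{z-e_l}$. So $(\Psi/\Phi)G\,dz$ is of the Smirnov class with integrable boundary values, and the residue theorem applies to it. As $G(x\pm i0)=\pm i\pi\nu'(x)$, we obtain $\oint(\Psi/\Phi)\,d\nu=1$. Hence \eqref{norms} is at least $1$, with equality if and only if $\Psi=\Phi$. Thus $\Phi$ is the unique minimizer and $W=\kappa_p\mathfrak m_p(w,\chi)$.
\end{proof}

\section{Asymptotics for Non-Szeg\H{o} and Varying Weights}

We keep $K$, $p$, $w$, and $\mu$ as in Section~2. Our first main result concerns a fixed weight.

\begin{theorem}\label{Fixed-Thm}
Let $h:K\to[0,\infty)$ be H\"older continuous with $S(K,h)>0$, and assume that some negative power of $w$ is in $L^1(\mu_K)$. Let $q_n=1/h$ on $K$ and $q_n=\infty$ elsewhere. Then \eqref{SW} holds along every sequence on which $\chi_n\to\chi$. In particular, if $K$ is an interval,
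\begin{equation}\label{Fixed-int}
\min_{P\ \mathrm{monic},\ \deg P=n}\|e^{-1/h}P\|=(\kappa_p+o(1))\,S(K,w)\max_{E\subset K}\ca(E)^nS(E,e^{-1/h}).
\end{equation}
\end{theorem}

\begin{proof}
Condition (H1) is clear, and we verify the other three. Write $q=1/h$ and let $\beta\le1$ be a H\"older exponent of $h$. Put $\eps=\beta/10$, $r=n^{-1/2}$, and
\[
K_n=\{x:[x-2r,x+2r]\subset K,\ q(x)\le n^\eps\}.
\]
Since $\log h\in L^1(\mu_K)$,
\begin{equation}\label{bad}
\mu_K(K\bs K_n)\log n\to0.
\end{equation}
So on $K\bs K_n$ we can afford to lose any fixed power of $n$.

\textbf{Step 1}: An upper bound for $U_n$. As $q$ is bounded on some interval $J_0$, we have $U_n\le C+ng_{J_0}\le C_0n$ within distance $1$ of $K$. Suppose $t\in K$ and $q(t)\le C_0n$. Then $|q-q(t)|\le1$ on an interval $J\subset K$ of length $n^{-3/\beta}$ that contains $t$. Hence $U_n\le q(t)+1+ng_J$, and $g_J(z)\le C(|z-t|/|J|)^{1/2}$. With $A_0=3+3/\beta$ we get
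\begin{equation}\label{crude}
U_n(z)\le q(t)+2,\qquad t\in K,\quad|z-t|\le n^{-A_0}.
\end{equation}
This also holds, trivially, when $q(t)>C_0n$.

\textbf{Step 2}: A lower bound for $U_n$. The function $\min\{q,n^\eps\}$ has $\beta$-H\"older constant $O(n^{2\eps})$. Extend it to $\bb R$, mollify at scale $n^{-1/3}$, and subtract $Cn^{2\eps-\beta/3}$. This gives $\phi_n\le q$ with $\|\phi_n\|_{C^2}=O(n^{\eps+2/3})=o(n)$ and $q-\phi_n\to0$ uniformly on $K_n$.

Let $\tilde U_n$ be $ng_K$ plus the harmonic extension of $\phi_n|_K$ to $\Om_K$. Map $\Om_K$ conformally onto a domain with analytic boundary. There the normal derivative of the extension is $O(\|\phi_n\|_{C^2})$, while that of the Green function is bounded below. Hence $\tilde U_n$ is subharmonic, and its Riesz measure is $(1+o(1))n\mu_K$ with a uniform $o(1)$. By \eqref{BW},
\begin{equation}\label{minor}
\tilde U_n\le U_n\ \text{ on }\bb C,\qquad q-o(1)\le\tilde U_n\le U_n\le q\ \text{ on }K_n.
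\end{equation}
An interior point $x$ of $K$ with $h(x)>0$ has a neighborhood that lies in $K_n$ for large $n$. So \eqref{minor} gives (H2) with $b=0$ and $\tau_0=\pi\mu_K'$.

\textbf{Step 3}: Proof of (H3). Fix an integer $k\ge2A_0$. Let $N_n(x)=1+\sup_{\Delta(x)}|\nabla U_n|/n$, which is bounded in weak $L^1(K,dx)$. Put $\La_n=C_1N_n$ on $K_n$, with $C_1$ large, and $\La_n=n^{A_0}$ on $K\bs K_n$. By \eqref{bad}, $\{\log\La_n\}$ is uniformly integrable. For $x\notin K_n$, \eqref{H3a} is trivial and \eqref{H3b} follows from \eqref{crude}.

Let $x\in K_n$. If $|t-x|\ge r$, then \eqref{H3b} again follows from \eqref{crude}. On $[x-2r,x+2r]$ we have $|q-q(x)|\le1$, so $U_n\le q(x)+1$ there. In the upper half-disk over this interval,
\[
U_n(z)\le U_n(\Re z+2ir)\le q(x)+3rnN_n(x).
\]
For $|t-x|\le r$ and $\delta\le r$, the semicircle has harmonic measure $O(\delta/r)$ at $t+i\delta$. Thus $U_n(t+i\delta)\le q(t)+2+Cn\delta N_n(x)$, which gives \eqref{H3b}.

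Suppose that \eqref{H3a} fails, so that $\ell=\La_n(x)/n\le|I|$. Compare the means of $\tilde U_n$ and $U_n$ over the circle $|z-x|=\ell$. By \eqref{minor} and the bound $\sigma_n([x-s,x+s])\le2nsN_n(x)$,
\[
cn\ell-1\le\int_0^\ell\sigma_n([x-s,x+s])\frac{ds}s\le\int_0^\ell\sqrt{2(k+4)nsN_n(x)}\,\frac{ds}s\le C\sqrt{n\ell N_n(x)}.
\]
Since $n\ell=C_1N_n(x)$, this is impossible for large $C_1$.

\textbf{Step 4}: Proof of (H4). On $K_n$ we have
\begin{equation}\label{logplus}
\log^+|F_n|\le1+\log^+|wP_ne^{-q_n}|+\log^+(1/w).
\end{equation}
The right side is uniformly integrable, because $wP_ne^{-q_n}$ is bounded in $L^p(\mu_K)$. By \eqref{bad}, it now suffices to show $|F_n|\le n^C$.

Let $M=\max_K|P_n|e^{-q}$ be attained at $t$. By \eqref{BW}, $|F_n|\le M$ on $\bb C$, and so $q(t)\le U_n(t)\le C_0n$. By \eqref{crude}, $|P_n(z)|\le e^2|P_n(t)|$ for $|z-t|\le n^{-A_0}$. Cauchy's estimate and Step~1 then give $|P_n|e^{-q}\ge cM$ on an interval of length $cn^{-A_0}$ in $K$. By the assumption on $w$, we have $w\ge n^{-C}$ on at least half of that interval. As $\|P_ne^{-q}\|=1$, we conclude that $M\le n^C$.
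\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Taking $p=\infty$ and $w=1$ gives \eqref{main}. Taking $p=2$ gives the asymptotics of the monic polynomials orthogonal with respect to $e^{-2/h}d\mu$.
\item Let $K=[-1,1]$ and $h=|x|^\alpha$. In the variable $x^2$ the field is convex and decreasing, so the maximum in \eqref{Fixed-int} is attained at a set $E=\{a\le|x|\le1\}$, see \cite[Section~IV.1]{ST97}. Here $\ca(E)=\frac12\sqrt{1-a^2}$. The integral $\int|x|^{-\alpha}d\mu_E$ equals $1/a$ for $\alpha=2$, and $\frac2\pi\log(4/a)+o(1)$ as $a\to0$ for $\alpha=1$. Maximizing over $a$ gives \eqref{examples}.
\end{enumerate}
\end{remark}

We turn to varying weights. For a continuous function $Q$ on $I$ and $q_n=nQ$, we have $\sigma_n=n\sigma_1$ and $U_n=nU_1$.

\begin{theorem}\label{Field-Thm}
Let $Q$ be continuous on $I$ and $q_n=nQ$. Suppose that $K=\{x\in I:U_1(x)=Q(x)\}$ is a finite gap set and that $d\sigma_1=\rho\,dx$, where $\rho$ satisfies \eqref{rho-cond}. Then, for every $w$ and $\mu$ as in Section~2, \eqref{SW} holds along every sequence on which $\chi_n\to\chi$. If $K$ is an interval, then $W_n\to\kappa_pS(K,w)$.
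\end{theorem}

\begin{proof}
Condition (H1) is clear, and (H4) holds because \eqref{logplus} is valid on all of $K$. The derivative of $U_1|_{\bb R}$ is a Hilbert transform of $\rho\in L^s$, so $U_1$ is differentiable a.e.\ on $\bb R$. At the interior points of $K$ where it is differentiable and which are Lebesgue points of $\rho$ with $\rho(x)>0$, (H2) holds with $b=U_1'(x)$ and $\tau_0=\pi\rho$.

For (H3), let $1/s+1/s'=1$ and fix an integer $k\ge s'$. Let $\mathcal M^s$ be the Hardy--Littlewood maximal function of $\rho^s$. For $r\ge\max\{|t-x|,\delta\}$,
\[
U_1(t+i\delta)-U_1(t)=\frac12\int\log\Bigl(1+\frac{\delta^2}{(u-t)^2}\Bigr)\rho(u)\,du\le C\mathcal M(x)\delta^{1/s'}r^{1/s}.
\]
Indeed, H\"older's inequality gives this bound for the part $|u-t|\le r$, and the rest is at most $C\mathcal M(x)\delta^2/r$. Taking $r=|t-x|+1/n$, we see that \eqref{H3b} holds whenever $\La\ge3+(C\mathcal M(x))^{s'}$. The logarithm of this bound is in $L^1(\mu_K)$.

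Divide $K$ into intervals $J$ with $k+4\le\sigma_n(J)\le2(k+4)$. For $x\in J$, \eqref{H3a} holds whenever $\La\ge n|J|$. Since $|J|\le C\mu_K(J)$, Jensen's inequality gives
\[
\log(n|J|)\le C+\log\frac{\mu_K(J)}{\sigma_1(J)}\le C+\frac1{\mu_K(J)}\int_J\log\frac{\mu_K'}\rho\,d\mu_K.
\]
Conditional expectations of a fixed function in $L^1(\mu_K)$ are uniformly integrable. So (H3) holds with $\La_n(x)=3+(C\mathcal M(x))^{s'}+n|J|$.
\end{proof}

\section{Sharpness}

In this section $K=I=[-1,1]$, $p=\infty$, and $w=1$. The examples rest on the fact that a polynomial cannot imitate many narrow bumps of mass one half. Put $\theta=e^{-9}$. The \emph{$m$ nodes} of an interval $[x_0-\eta,x_0+\eta]$ are the equally spaced points $x_0-\theta\eta=c_1<\dots<c_m=x_0+\theta\eta$.

\begin{lemma}\label{Bumps}
Let $J\subset K$ be an interval of length $2\eta$, let $m$ be sufficiently large, and let $\delta\le\eta\theta^{2m}$. If $\sigma_n(J)\le m/2+1$ and $\sigma_n([c_j-\delta,c_j+\delta])\ge\frac12$ for each of the $m$ nodes of $J$, then $\log W_n\ge2\theta\eta m/\pi$.
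\end{lemma}

\begin{proof}
By \eqref{BW}, $|F_n|\le1$. Let $v$ be the Green potential of $\sigma_n$ in the disk with diameter $J$, and rescale this disk to the unit disk. There $U_n+v$ is harmonic, so $|F_n|e^{-v}=|\phi|$ with $\phi$ analytic. We have $|\phi|\le1$ and $|\phi(c_j)|\le e^{-v(c_j)}\le2\theta^m$. The Lebesgue constant of $m$ equally spaced nodes is at most $2^m$, so Hermite's interpolation formula gives $|\phi|\le C(4\theta)^m$ on $[-\theta,\theta]$.

The mean of $v$ over $[-\theta,\theta]$ is at most $(m/2+1)\log(2e/\theta)$. Hence the mean of $\log|F_n|$ there is at most $-m$ for large $m$. It remains to use $\log W_n=-\int\log|F_n|\,d\mu_K$ and $\mu_K'\ge1/\pi$.
\end{proof}

\begin{theorem}\label{Sharp-Thm}
Let $\Psi:[0,\infty)\to[0,\infty)$ be increasing with $\Psi(t)=o(t)$ as $t\to\infty$. Then $\limsup W_n=\infty$ occurs in each of the following situations:
\begin{enumerate}[\quad$(a)$]
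\item $q_n=1/h$, where $h$ is Lipschitz and positive a.e., and $\Psi(\log^+(1/h))\in L^1(\mu_K)$;
\item $q_n=nQ$, where $\rho$ is bounded and positive, and $\Psi(\log^+(1/\rho))\in L^1(\mu_K)$;
\item $q_n=nQ$, where $S(K,\rho)>0$ and $\rho\,e^{\Psi(\log^+\rho)}\in L^1(K,dx)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta_l$ decrease to zero sufficiently fast, and put
\[
J_l=[2\eta_l,4\eta_l],\qquad n_l=\lceil e^{l/\eta_l}\rceil,\qquad m_l=\lfloor\tfrac1{40}\log n_l\rfloor.
\]
Then $1/n_l\le\eta_l\theta^{2m_l}$, $\eta_lm_l\to\infty$, and $\sum_l\eta_l\Psi(2\log n_l)<\infty$. Let $\beta_l$ be the sum of $m_l$ rescaled copies of a fixed smooth bump, each of mass $\frac12$ and radius $1/n_l$, centered at the nodes of $J_l$.

(b) Let $\rho\,dx=(d\beta_l+dx)/n_l$ on each $J_l$, and let $\rho$ be constant on the rest of $K$, with total mass one. This is the equilibrium density of $Q(x)=\int\log|x-t|\rho(t)\,dt$. It has the required properties, and Lemma~\ref{Bumps} gives $W_{n_l}\to\infty$.

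(c) Use the same construction, but divide by $N_l=\lceil n_l^{1/(l2^l)}\rceil$ instead of $n_l$. Then $\sum_l\eta_l\log N_l<\infty$, so $S(K,\rho)>0$. On $J_l$ we have $\rho\le n_l^2$ and $\int_{J_l}\rho\,dx\le m_l/N_l$. If $\eta_l$ decreases fast enough, then
\[
\sum_l\frac{m_l}{N_l}\bigl(e^{\Psi(2\log n_l)}+\log n_l\bigr)<\infty.
\]
This gives the integrability of $\rho\,e^{\Psi(\log^+\rho)}$ and the continuity of $Q$. By Lemma~\ref{Bumps}, $W_{N_l}\to\infty$.

(a) Start with $h(x)=\dist(x,\bigcup_lJ_l)$ and redefine $h$ on $J_1,J_2,\dots$ in turn. At step $l$ we drop the index $l$. Add to $\beta$ the equilibrium measure of mass $n-m/2$ for the field $1/h-\int\log|x-t|\,d\beta(t)$, with the current $h$. Let $U$ be the potential of the sum, normalized so that $U\le1/h$ on $K$ with equality on the support of the second measure. That support does not meet $J$.

Since $U\le2$ on $[-1,-\frac12]$, we have $U\le C_0n$ on $K$ with an absolute constant $C_0$. Let $J'$ be the middle half of $J$ and let $E=K\bs\mathrm{int}\,J$. By the maximum principle,
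\[
U\ge(n-m/2)g_E-Cm\log n\ge cn\eta\quad\text{on }J'.
\]
Also $|U'|\le Cn(m+1/\eta)$ on $J'$. Let $\psi$ be the piecewise linear function that equals $1$ on the middle quarter of $J$ and $0$ off $J'$. On $J$ define
\[
h=\frac\psi U+(1-\psi)h_0,\qquad h_0(x)=\min\Bigl\{\dist(x,\bb R\bs J),\frac1{C_0n}\Bigr\}.
\]
Then $h$ has Lipschitz constant at most $2$ and $h_0\le h\le C/(n\eta)$ on $J$. Moreover, $U\le1/h$ on $J$, with equality on $\supp(\beta)$.

The later steps keep $1/h\ge C_0n$ on the later intervals, so $U=U_n$ for the final $h$. Thus $\sigma_n=\beta$ on $J$, and Lemma~\ref{Bumps} gives $W_{n_l}\to\infty$. Finally,
\[
\int\Psi(\log^+(1/h))\,d\mu_K\le C+C\sum_l\eta_l\bigl(\Psi(2\log n_l)+\log(1/\eta_l)\bigr)<\infty.\qedhere
\]
\end{proof}

\end{document}
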